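\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}

\title{Convergence and spurious modes of the staircase Yee scheme\\ for the Maxwell equations on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse the Yee scheme in three dimensions when neither the conducting boundary nor the material interfaces are aligned with the grid. The domain is merely Lipschitz and the coefficients are piecewise Lipschitz. In the time domain, every staircase approximation converges with order $h^s$, where $s\in(0,\frac12]$ is the regularity index of the Maxwell problem. The eigenvalues converge if and only if a scalar Poincar\'e constant of the graph of conducting edges tends to zero. In that case the eigenvalue error is $O(h^{2s})$ and the time-harmonic solution converges with order $h^s$. For Lipschitz continuous coefficients $s=\frac12$, and both orders are sharp. One simple staircase rule meets the criterion on every Lipschitz domain. The two customary rules meet it on $C^1$ domains, and on every Lipschitz polyhedron for almost every orientation of the grid, but they produce a spurious mode on an explicit prism.

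\medskip\noindent\emph{Keywords:} Yee scheme; FDTD; staircase approximation; Maxwell equations; minimal regularity; discrete compactness; spurious modes.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study Cartesian finite difference approximations of the electric field $u$ in a perfectly conducting cavity. At a fixed wave number $k>0$, the field satisfies
\begin{subequations}\label{eq:max}
\begin{align}
\curl(\mu^{-1}\curl u)-k^2\eps u&=j\quad\text{in }\Omega,\\
n\times u&=0\quad\text{on }\Gamma .
\end{align}
\end{subequations}
The cavity $\Omega\subset\R^3$ is a bounded Lipschitz domain with connected boundary $\Gamma$ and outer normal $n$. The permittivity $\eps$ and the permeability $\mu$ may jump across interfaces. We treat \eqref{eq:max} together with the associated eigenvalue and initial value problems. In this setting one can only count on $u,\curl u\in H^s$ for a small $s>0$ \cite{Jochmann,BGL}.

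Such low regularity is well understood for methods whose mesh fits the geometry. Edge elements are analysed in \cite{Ciarlet,EG18} and discontinuous Galerkin (DG) methods in \cite{BP,LGSV,CFE}. Our starting point is the paper of Liu, Gallistl, Schlottbom and van der Vegt \cite{LGSV}, who obtain the order $h^s$ for a mixed DG method. To motivate their method, they point to the loss of accuracy of finite-difference time-domain (FDTD) schemes at curved boundaries and singularities, and to the difficulty of analysing these schemes for rough solutions. That analysis is the subject of this paper.

FDTD is based on the scheme of Yee \cite{Yee,TH}. Its basic way of treating a general boundary is \emph{staircasing}: the unknowns on grid edges regarded as metal are set to zero. The convergence theorems known to us require grids that fit the geometry \cite{MS,NW,CDZ}. Staircase errors have been studied by computation and by modal analysis of straight walls in two dimensions \cite{CW,Holland,HR}. In particular, H\"aggblad and Runborg \cite{HR} exhibit evanescent errors of amplitude $O(1)$ along the wall. Several modified schemes are designed to reduce these errors \cite{DM,DDH,TE}. There is a convergence theory on pixelated domains for the scalar Dirichlet Laplacian \cite{BH,RS}, and the Maxwell spectrum is known to be stable under certain smooth perturbations of the boundary \cite{LZ}. We know of no theorem that gives a convergence rate, or excludes spurious modes, for the three-dimensional staircase Yee scheme on a general domain, even a smooth one.

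There are two obstacles. First, the scheme is not pointwise consistent at the wall, and a rough solution has no point values anyway. Second, a staircase need not be a Lipschitz domain and need not have the topology of $\Omega$. It may contain thin conductors that are detached from the wall. For the Maxwell equations a conductor of width $h$ and length one carries a wave of frequency $O(1)$, however small $h$ is.

We show that the first obstacle costs nothing at the level of minimal smoothness, and we determine exactly when the second one matters.
\begin{enumerate}
\item[(i)] In the time domain every staircase rule converges with order $h^s$ (Theorem~\ref{thm:time}). For $s\le\frac12$ this is the order obtained in \cite{LGSV} on fitted meshes.
\item[(ii)] The discrete eigenvalues converge to the Maxwell eigenvalues if and only if $\delta_h\to0$, where $\delta_h^{-2}$ is the smallest positive eigenvalue of a scalar graph Laplacian on the metal edges (Theorem~\ref{thm:crit}). Then \eqref{eq:max} is uniformly stable, fields converge like $h^s$, and eigenvalues converge like $h^{2s}$ (Theorem~\ref{thm:err}).
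\item[(iii)] We decide the criterion for three concrete rules on large classes of domains (Theorem~\ref{thm:rules}). For the customary rules on polyhedra it can fail, but only if an edge of the polyhedron is orthogonal to a lattice vector.
\end{enumerate}

We use several known ideas. Steklov averages are a classical tool for difference schemes with rough solutions \cite{JS}. Moving a field into the domain before averaging it is the device behind the commuting operators of \cite{Sch,EG16}, which are also used in \cite{LGSV}. Discrete compactness goes back to Kikuchi \cite{Kik}, and discrete regular decompositions on fitted meshes to Hiptmair and Xu \cite{HX}. The main new tool is a regular decomposition on an arbitrary staircase, whose remainder is governed by $\delta_h$ (Proposition~\ref{prop:dec}).

Section~\ref{sec:prelim} collects facts on the continuous problem and Section~\ref{sec:scheme} defines the scheme. The main results are stated in Section~\ref{sec:main}, and the tools are developed in Section~\ref{sec:aux}. Sections~\ref{sec:time}, \ref{sec:freq} and~\ref{sec:rules} treat the time domain, the frequency domain and the concrete rules. A regularity estimate is proved in the Appendix.

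\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

Functions given on $\Omega$, and their derivatives taken in $\Omega$, are extended by zero to $\R^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\R^3)$, and $\|\cdot\|_U$ for the $L^2$ norm on a set $U$. Translations are denoted by $\tau_aw=w(\cdot-a)$, and $d$ is the signed distance to $\Gamma$, positive in $\Omega$.

Since $\Omega$ is Lipschitz, there are $\chi_0,\dots,\chi_I\in C_c^\infty(\R^3)$ with $\sum_i\chi_i=1$ near $\overline\Omega$ and $\supp\chi_0\subset\Omega$, unit vectors $a_1,\dots,a_I$, and $c_0,t_0>0$ such that
\begin{equation}\label{eq:cone}
d(x+ta_i)\ge d(x)+c_0t,\qquad d(x-ta_i)\le d(x)-c_0t\qquad(x\in\supp\chi_i,\ 0\le t\le t_0,\ i\ge1).
\end{equation}
Here $a_i$ is the vertical direction of a chart in which $\Omega$ is an epigraph. We put $a_0=0$.

We assume that $\Omega$ is divided into finitely many Lipschitz subdomains, on each of which $\eps$ and $\mu$ are Lipschitz continuous, symmetric and uniformly positive definite matrix fields. We set $\nu=\mu^{-1}$. Let $\Sigma\supset\Gamma$ be the union of the boundaries of the subdomains, and $\Sigma_t$ its $t$-neighbourhood. For $0<s\le\frac12$, smoothness is measured by
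\[
\|w\|_{(s)}=\|w\|+\sup_{t>0}t^{-s}\Big(\sup_{|a|\le t}\|\tau_aw-w\|+\|w\|_{\Sigma_t}\Big).
\]
Multiplication by $\eps$, $\mu$ or $\nu$ is bounded in this norm. For $s<\frac12$ we have $\|w\|_{(s)}\le C\|w\|_{H^s(\Omega)}$, because extension by zero is bounded on $H^s$ and the fractional Hardy inequality holds on each subdomain \cite[Section~1.4.4]{Gri}. Also $\|w\|_{(1/2)}\le C\|w\|_{H^1(\Omega)}$.

Let $V=H_0(\curl,\Omega)$ and define, with their graph norms,
\[
X_\eps=\{u\in V:\dv\eps u\in L^2(\Omega)\},\qquad X_\mu=\{H\in H(\curl,\Omega):\mu H\in H_0(\dv,\Omega)\}.
\]
Let $W=\{u\in V:\dv\eps u=0\}$. Then $V=W\oplus\nabla H^1_0(\Omega)$, orthogonally for $(\eps\,\cdot,\cdot)$. The space $W$ embeds compactly in $L^2$, and $\|\curl\cdot\|$ is an equivalent norm on it \cite{Weber,Monk}. We also use the regular decomposition \cite{PZ,Hip,CM}: every $u\in V$ can be written as
\begin{equation}\label{eq:regdec}
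u=\nabla p+z,\qquad p\in H^1_0(\Omega),\quad z\in H^1_0(\Omega)^3,\quad\|z\|_{H^1}\le C\|u\|_V .
\end{equation}

\begin{lemma}[Regularity]\label{lem:reg}
There are $s\in(0,\frac12]$ and $C$ such that $\|u\|_{(s)}\le C\|u\|_{X_\eps}$ for $u\in X_\eps$ and $\|H\|_{(s)}\le C\|H\|_{X_\mu}$ for $H\in X_\mu$. If $\eps$ and $\mu$ are Lipschitz continuous on $\Omega$ and $\Sigma=\Gamma$, one can take $s=\frac12$.
\end{lemma}

The first statement follows from the embeddings $X_\eps,X_\mu\subset H^s(\Omega)^3$, which hold for some $s>0$ by \cite{Jochmann,BGL}. The second is proved in the Appendix. From now on $s$ is any index for which the lemma holds.

\subsection{Variational formulation}

Write $\cA u=\curl(\nu\curl u)$. The Maxwell eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, repeated according to multiplicity, are those of $(\nu\curl u,\curl v)=\lambda(\eps u,v)$ on $W$. The eigenfunctions satisfy $\cA u=\lambda\eps u$ and are complete in the $L^2$ closure of $W$. If $k^2$ is not an eigenvalue, then for each $j\in L^2(\Omega)^3$ there is a unique $u\in V$ with
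\begin{equation}\label{eq:weak}
(\nu\curl u,\curl v)-k^2(\eps u,v)=(j,v)\qquad\forall v\in V,
\end{equation}
and $\|u\|_V\le C\|j\|$. The natural class of solutions is
\[
\cD=\{u\in X_\eps:\cA u\in L^2(\Omega)^3,\ \|\cA u\|_{(s)}<\infty\},\qquad\|u\|_\cD=\|u\|_{X_\eps}+\|\cA u\|_{(s)} .
\]
For $u\in\cD$ the field $\nu\curl u$ belongs to $X_\mu$, so that
\begin{equation}\label{eq:D}
\|u\|_{(s)}+\|\curl u\|_{(s)}+\|\nu\curl u\|_{(s)}\le C\|u\|_\cD .
\end{equation}
All eigenfunctions lie in $\cD$. The solution of \eqref{eq:weak} satisfies $k^2\dv\eps u=-\dv j$ and $\cA u=j+k^2\eps u$, and hence
\begin{equation}\label{eq:Dj}
\|u\|_\cD\le C\big(\|j\|_{(s)}+\|\dv j\|\big).
\end{equation}

\section{Staircase discretization}\label{sec:scheme}

\subsection{Grid spaces}

The nodes of the grid are the points of $x_0+h\Z^3$, where $x_0$ may depend on $h$ in any way. For $\sigma\in\{0,1\}^3$, let $P_\sigma\subset L^2(\R^3)$ consist of the functions that are constant on each cube of side $h$ centred at a point of $x_0+h(\Z^3+\sigma/2)$. Node functions, edge fields and face fields are the elements of
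\[
N_h=P_0,\qquad E_h=P_{e_1}\times P_{e_2}\times P_{e_3},\qquad F_h=P_{e_2+e_3}\times P_{e_1+e_3}\times P_{e_1+e_2}.
\]
An edge field $v$ thus has one value $v_e$ on each grid edge $e$. For a set $M$ of edges we put $\|v\|_M^2=h^3\sum_{e\in M}v_e^2$. Let
\[
D_iw(x)=h^{-1}\big(w(x+\tfrac h2e_i)-w(x-\tfrac h2e_i)\big),\qquad D=(D_1,D_2,D_3),\qquad\curl_h=D\times{}.
\]
Then $D:N_h\to E_h$ and $\curl_h:E_h\to F_h$ have norm at most $\sqrt{12}/h$, and $\curl_hD=0$.

\subsection{Staircase rules and the metal graph}

Fix $\kappa\ge2$. A \emph{staircase rule} selects a set $M_h$ of \emph{metal edges}. We only require that, for an edge $e$ with midpoint $m_e$,
\begin{equation}\label{eq:rule}
d(m_e)\le-\kappa h\ \Rightarrow\ e\in M_h,\qquad d(m_e)\ge\kappa h\ \Rightarrow\ e\notin M_h .
\end{equation}
Three examples are the following.
\begin{itemize}
\item \emph{Midpoint rule:} $e$ is metal if $m_e\notin\Omega$.
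\item \emph{Centre rule:} $e$ is metal if it belongs to a grid cell whose centre is not in $\Omega$.
\item \emph{Cover rule:} $e$ is metal if it belongs to a closed grid cell that is not contained in $\Omega$.
\end{itemize}
The endpoints of metal edges are the \emph{metal nodes}. With the metal edges they form a graph $G_h$. A node $x$ is \emph{deep} if $d(x)\le-(\kappa+2)h$. Deep nodes are metal, and the other metal nodes lie within $(\kappa+2)h$ of $\Gamma$.

Let $\Phi_h$ be the space of node functions that vanish except at the metal nodes that are not deep. Let $\Phi_h^0=\{\phi\in\Phi_h:D\phi=0\text{ on }M_h\}$. We define
\begin{equation}\label{eq:delta}
\delta_h=\max\big\{\|\phi\|\,/\,\|D\phi\|_{M_h}:\ 0\ne\phi\in\Phi_h,\ \phi\perp\Phi_h^0\big\}.
\end{equation}
Thus $\delta_h^{-2}$ is the smallest positive eigenvalue of the graph Laplacian of $G_h$, scaled by $h^{-2}$, with a Dirichlet condition at the deep nodes. It does not involve $\eps$ or $\mu$.

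\subsection{The Yee scheme}

Let $\eps_h,\nu_h$ be symmetric matrix fields on $\R^3$, bounded and positive definite uniformly in $x$ and $h$, with
\begin{equation}\label{eq:coef}
|\eps_h-\eps|+|\nu_h-\nu|\le Ch\qquad\text{in }\Omega\setminus\Sigma_{\kappa h}.
\end{equation}
Near the interfaces they are otherwise arbitrary. We set
\begin{gather*}
V_h=\{v\in E_h:v_e=0\ \ \forall e\in M_h\},\qquad\|v\|_{V_h}^2=\|v\|^2+\|\curl_hv\|^2,\\
a_h(v,w)=(\nu_h\curl_hv,\curl_hw),\qquad m_h(v,w)=(\eps_hv,w).
\end{gather*}
The time-harmonic scheme seeks $u_h\in V_h$ with
\begin{equation}\label{eq:yee}
a_h(u_h,v)-k^2m_h(u_h,v)=(j,v)\qquad\forall v\in V_h .
\end{equation}
For diagonal coefficients, sample $\eps$ at edge midpoints and $\nu$ at face centres. Then \eqref{eq:coef} holds, and \eqref{eq:yee} is exactly Yee's difference scheme, with cell averages of $j$ on the right.

Let $Z_h=\{v\in V_h:\curl_hv=0\}$, and let $W_h$ be its $m_h$-orthogonal complement in $V_h$. The eigenvalues of $a_h$ with respect to $m_h$ on $W_h$ are denoted by $0<\lambda_{h,1}\le\lambda_{h,2}\le\cdots$.

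For the time-dependent equation $\eps u_{tt}+\cA u=f$, let $t_n=n\Delta t$. Eliminating the magnetic field from the FDTD update gives
\begin{equation}\label{eq:leap}
m_h\Big(\frac{u_h^{n+1}-2u_h^n+u_h^{n-1}}{\Delta t^2},v\Big)+a_h(u_h^n,v)=(f(t_n),v)\qquad\forall v\in V_h .
\end{equation}
We impose the usual CFL condition: $\Delta t^2a_h(v,v)\le4\vartheta\,m_h(v,v)$ on $V_h$ for a fixed $\vartheta<1$. It holds if $\Delta t/h$ is below a constant that depends only on $\vartheta$ and the bounds for $\eps_h$ and $\nu_h$.

\section{The main results}\label{sec:main}

We consider a sequence of grids with $h\to0$, each with a set $M_h$ satisfying \eqref{eq:rule}, and we always take $h$ small enough. Constants, including those hidden in $\lesssim$, are independent of $h$ and $x_0$. Errors are measured by
\[
\err(u,v)=\|u-v\|+\|\curl u-\curl_hv\| .
\]
The averaging operator $I_h:V\to V_h$ is defined in Section~\ref{sec:interp}.

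\begin{theorem}[Time domain]\label{thm:time}
Let $u\in C^2([0,T];\cD)\cap C^3([0,T];L^2)$ solve $\eps u_{tt}+\cA u=f$. Let $u_h^n$ solve \eqref{eq:leap} under the CFL condition, with $u_h^0=I_hu(0)$ and $u_h^1=u_h^0+\Delta t\,I_hu_t(0)$. Then, for every staircase rule,
\[
\max_{t_n\le T}\err(u(t_n),u_h^n)\le C(h^s+\Delta t)\big(\|u\|_{C^2(\cD)}+\|u\|_{C^3(L^2)}\big).
\]
\end{theorem}

The hypothesis does not ask for a regular geometry. For example, it holds if $f=0$ and the initial data lie in the domain of the third power of $\eps^{-1}\cA$ on $W$.

\begin{theorem}[Criterion for spectral correctness]\label{thm:crit}
We have $\lambda_{h,m}\to\lambda_m$ for every $m$ if and only if $\delta_h\to0$. Moreover, there is a constant $C_*$ such that, along any subsequence with $\delta_h\ge\delta>0$,
\begin{equation}\label{eq:extra}
\limsup_{h\to0}\lambda_{h,m+1}\le\lambda_m\qquad\text{whenever }\lambda_m\ge C_*\delta^{-2}.
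\end{equation}
\end{theorem}

\begin{theorem}[Existence, uniqueness and error estimates]\label{thm:err}
Suppose that $\delta_h\to0$.
\begin{enumerate}
\item[(a)] For each $m$ and small $h$, we have $|\lambda_{h,m}-\lambda_m|\le C_mh^{2s}$. For every $m_h$-normalized eigenvector $u_h$ of $\lambda_{h,m}$ there is an eigenfunction $u$ of $\lambda_m$ with $\err(u,u_h)\le C_mh^s$.
\item[(b)] Let $k>0$, with $k^2$ not a Maxwell eigenvalue. For small $h$, problem \eqref{eq:yee} has a unique solution, and $\|u_h\|_{V_h}\le C\|j\|$. For every $j\in L^2(\Omega)^3$ we have $\err(u,u_h)\to0$, and
\[
\err(u,u_h)\le Ch^s\big(\|j\|_{(s)}+\|\dv j\|\big)
\]
whenever the right-hand side is finite.
\end{enumerate}
\end{theorem}

\begin{theorem}[Concrete rules]\label{thm:rules}
\begin{enumerate}
\item[(a)] For the cover rule, $\delta_h\lesssim h$ on every Lipschitz domain.
\item[(b)] For the midpoint and centre rules, $\delta_h\lesssim h$ if $\Gamma$ is of class $C^1$.
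\item[(c)] For the midpoint and centre rules, $\delta_h\lesssim h$ if $\Omega$ is a Lipschitz polyhedron none of whose edges is orthogonal to a nonzero vector of $\Z^3$. For a given polyhedron this holds for almost every orientation of the grid.
\item[(d)] Let $\eps=\mu=\eps_h=\nu_h=1$ and
\[
\Omega=\omega\times(0,1),\qquad\omega=(-\tfrac12,\tfrac12)^2\setminus\{x:\ x_1/3\le x_2\le2x_1/3\}.
\]
For each of the midpoint and centre rules and each $h=1/N$, $N\ge3$, there is a position of the grid for which $\lambda_{h,1}<\pi^2<\lambda_1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
In vacuum, on any Lipschitz domain, the cover rule therefore gives the orders $h^{1/2}$ for fields and $h$ for eigenvalues. Neither can be improved. Take $\Omega=(0,1)^3$, $h=1/N$ and $x_0=\frac h2(1,1,1)$. The scheme is then the fitted Yee scheme on $(\frac h2,1-\frac h2)^3$, so
\[
\lambda_{h,1}=\frac8{h^2}\sin^2\frac{\pi h}{2(1-h)}=2\pi^2(1+2h)+O(h^2),\qquad\lambda_1=2\pi^2 .
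\]
The third component of every $v\in V_h$ vanishes for $x_3<h/2$. Hence the eigenfunction $(0,0,\sin\pi x_1\sin\pi x_2)$ has $L^2$ distance at least $ch^{1/2}$ from $V_h$.
\end{remark}

For the midpoint and centre rules on other domains, such as curved domains with edges, Theorem~\ref{thm:crit} applies, but we do not estimate $\delta_h$.

\section{Auxiliary results}\label{sec:aux}

We use the two quantities
\[
|w|_h=h\|w\|+\sup_{|a|\le h}\|\tau_aw-w\|,\qquad[w]_h=|w|_h+\|w\|_{\Sigma_{\kappa h}} .
\]
They satisfy $[w]_h\lesssim\|w\|$ and $[w]_h\lesssim h^s\|w\|_{(s)}$. For $z\in H_0^1(\Omega)$ we have $|z|_h\lesssim h\|z\|_{H^1}$. If $w$ is supported in $\overline\Omega$, the piecewise Lipschitz continuity and \eqref{eq:coef} give
\begin{equation}\label{eq:mult}
[\eps w]_h+[\nu w]_h+\|(\eps_h-\eps)w\|+\|(\nu_h-\nu)w\|\lesssim[w]_h .
\end{equation}

\subsection{Smoothed interpolation}\label{sec:interp}

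Let $\beta_iw(x)=h^{-1}\int_{-h/2}^{h/2}w(x+te_i)\,dt$, so that $\partial_i\beta_i=D_i$. Let $Q$ be the $L^2$ projection onto $N_h$, $E_h$ or $F_h$, as appropriate. With $\{i,l,m\}=\{1,2,3\}$, define
\begin{gather*}
\Pi^0p=Qp\in N_h,\qquad\Pi^1w=Q(\beta_iw_i)_i\in E_h,\qquad\Pi^2w=Q(\beta_l\beta_mw_i)_i\in F_h,\\
Y^1v=(\beta_l\beta_mv_i)_i,\qquad Y^2b=(\beta_ib_i)_i .
\end{gather*}
A translation by $\frac h2e_i$ maps each staggered grid onto another one, so $D_i$ commutes with the projections $Q$. Therefore, on $\R^3$,
\begin{equation}\label{eq:comm}
D\Pi^0=\Pi^1\nabla,\qquad\curl_h\Pi^1=\Pi^2\curl,\qquad\curl Y^1=Y^2\curl_h .
\end{equation}
Each of the operators $Q$, $\beta_i$, $\Pi^r$, $Y^r$ is an $L^2$ contraction and changes $w$ by at most $C|w|_h$. The operators $Y^r$ are self-adjoint.

Let $L=(2\kappa+7)/c_0$ and $T_i=\tau_{Lha_i}$. The shift into the domain is
\[
Sw=\sum_iT_i(\chi_iw).
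\]
If $w$ is supported in $\{d\ge-(\kappa+3)h\}$, then by \eqref{eq:cone} each term of $Sw$ is supported in $\{d\ge(\kappa+4)h\}$. For such $w$, the identities $\sum\chi_i=1$ and $\sum\nabla\chi_i=0$ give
\begin{gather}
\|Sw-w\|+\|S^*w-w\|\lesssim|w|_h,\label{eq:S}\\
\curl Sw=S\curl w+S'w,\qquad S'w=\sum_i(T_i-1)(\nabla\chi_i\times w).\label{eq:Sp}
\end{gather}
Here $S^*$ is the $L^2$ adjoint, and \eqref{eq:Sp} requires $w\in H(\curl,\R^3)$. Clearly $\|S'w\|\lesssim|w|_h$, and $|(H,S'w)|\lesssim|H|_h\|w\|$ for all $H\in L^2$.

We define $I_h=\Pi^1S$. For $u\in V$, the field $I_hu$ vanishes on all edges with $d(m_e)<\kappa h$, so $I_hu\in V_h$.

\begin{lemma}[Approximation]\label{lem:approx}
For $u\in V$ we have $\err(u,I_hu)\lesssim|u|_h+|\curl u|_h$. For $p\in H^1_0(\Omega)$, the field $D\Pi^0Sp$ lies in $Z_h$ and $\|\nabla p-D\Pi^0Sp\|\lesssim|\nabla p|_h$.
\end{lemma}
\begin{proof}
By \eqref{eq:comm} and \eqref{eq:Sp}, $\curl_hI_hu=\Pi^2(S\curl u+S'u)$. Now use \eqref{eq:S} and the properties of $\Pi^1$ and $\Pi^2$. Similarly, $D\Pi^0Sp=\Pi^1\nabla Sp$ lies in $V_h$, and $\nabla Sp=S\nabla p+\sum_i(T_i-1)(p\nabla\chi_i)$. The last sum has norm at most $Ch\|\nabla p\|$.
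\end{proof}

\subsection{Consistency}

\begin{lemma}[Residual estimate]\label{lem:cons}
For $u\in\cD$ and $v\in V_h$,
\begin{gather*}
\err(u,I_hu)+\|\eps_hI_hu-\eps u\|\lesssim h^s\|u\|_\cD,\\
|a_h(I_hu,v)-(\cA u,v)|\lesssim h^s\|u\|_\cD\|v\|_{V_h}.
\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from Lemma~\ref{lem:approx}, \eqref{eq:mult} and \eqref{eq:D}. With $H=\nu\curl u$, the same results give $\|\nu_h\curl_hI_hu-H\|\lesssim h^s\|u\|_\cD$. It remains to compare $(H,\curl_hv)$ with $(\cA u,v)$.

The field $Y^1v$ lies in $H(\curl,\R^3)$ and is supported in $\{d\ge-(\kappa+2)h\}$. So $SY^1v$ has compact support in $\Omega$, and $(H,\curl SY^1v)=(\cA u,SY^1v)$. By \eqref{eq:comm} and \eqref{eq:Sp}, this identity reads
\[
(Y^2S^*H,\curl_hv)+(H,S'Y^1v)=(Y^1S^*\cA u,v).
\]
Hence $|(H,\curl_hv)-(\cA u,v)|\lesssim(|H|_h+|\cA u|_h)\|v\|_{V_h}$, and \eqref{eq:D} finishes the proof.
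\end{proof}

In particular, if $(\lambda,u)$ is an eigenpair with $\|u\|\lesssim1$, then
\begin{equation}\label{eq:quasi}
|a_h(I_hu,v)-\lambda m_h(I_hu,v)|\lesssim h^s\|v\|_{V_h}\qquad\forall v\in V_h .
\end{equation}
For $v=I_hu$ the order doubles.

\begin{lemma}[Quadratic residual estimate]\label{lem:quad}
For such an eigenpair,
\[
|a_h(I_hu,I_hu)-\lambda m_h(I_hu,I_hu)|\lesssim h^{2s}.
\]
\end{lemma}
\begin{proof}
Let $\tilde u=Su\in V$. By \eqref{eq:S} and \eqref{eq:Sp}, $\|\tilde u-u\|_V\lesssim h^s$. Therefore $[\tilde u]_h+[\curl\tilde u]_h\lesssim h^s$. The quadratic form $q(w)=(\nu\curl w,\curl w)-\lambda(\eps w,w)$ satisfies $q(\tilde u)=q(\tilde u-u)=O(h^{2s})$, because $u$ is an eigenfunction. Since $2s\le1$, it suffices to show
\begin{equation}\label{eq:quad}
|(c_h\Pi w,\Pi w)-(cw,w)|\lesssim h\|w\|^2+[w]_h^2
\end{equation}
for $(c,c_h,\Pi,w)=(\eps,\eps_h,\Pi^1,\tilde u)$ and for $(c,c_h,\Pi,w)=(\nu,\nu_h,\Pi^2,\curl\tilde u)$.

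In both cases $\Pi w$ is supported in $\Omega$. By \eqref{eq:coef},
\[
|((c_h-c)\Pi w,\Pi w)|\lesssim h\|w\|^2+\|\Pi w\|^2_{\Sigma_{\kappa h}}\lesssim h\|w\|^2+[w]_h^2 .
\]
Next, with $g=cw$, we have $(c\Pi w,\Pi w)-(cw,w)=2(g,\Pi w-w)+O(|w|_h^2)$. On each component $\Pi=Qb$, where $b=\int\tau_a\,d\varrho(a)$ for an even probability measure $\varrho$ supported in $\{|a|\le h\}$. Componentwise,
\[
(g,Qbw-w)=-\big((1-Q)g,(1-Q)bw\big)-\tfrac12\int(\tau_ag-g,\tau_aw-w)\,d\varrho(a).
\]
This is bounded by $C|g|_h|w|_h\lesssim[w]_h^2$, which proves \eqref{eq:quad}.
\end{proof}

\subsection{Lattice paths}

We use the following elementary fact. Suppose that every node of a set $\mathcal N$ is joined, by a path of at most $R$ edges from a set $M$, to a node at which $\phi$ vanishes. Then
\begin{equation}\label{eq:path}
\Big(h^3\sum_{x\in\mathcal N}\phi(x)^2\Big)^{1/2}\le C(R)\,h\,\|D\phi\|_M .
\end{equation}
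Indeed, we sum differences along the paths, and each edge lies on at most $C(R)$ of them.

\begin{lemma}\label{lem:paths}
Fix $K\ge\kappa+2$. Every node $x$ with $|d(x)|\le Kh$ is joined by at most $C(K)$ grid edges to a node with $d<-Kh$. If $x$ is deep, these edges can be chosen in $M_h$. All deep nodes lie in one component of $G_h$.
\end{lemma}
\begin{proof}
Any segment of length $\ell$ is followed by a grid path with at most $C(1+\ell/h)$ edges, all of whose midpoints lie within $2h$ of the segment. To obtain it, take the nodes whose closed cubes meet the segment. Choose $i\ge1$ with $x\in\supp\chi_i$, and follow the segment $x-ta_i$, $0\le t\le(2K+2)h/c_0$. By \eqref{eq:cone}, the path ends at a node with $d<-Kh$. If $x$ is deep, then $d\le-(\kappa+2)h$ on the whole segment, so the path is metal by \eqref{eq:rule}.

Continuing to $t=t_0$, we see that every deep node is joined in $G_h$ to a node of $\{d\le-t_1\}$, where $t_1>0$ is independent of $h$. The exterior of $\Omega$ is connected. Hence any two points of $\{d\le-t_1\}$ are joined by a polygon that keeps a fixed positive distance from $\Omega$. For small $h$, a grid path that follows this polygon is metal.
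\end{proof}

A curl-free edge field on the full lattice is a discrete gradient. By the last statement of the lemma,
\begin{equation}\label{eq:Z}
Z_h=\{D\psi:\ \psi\in N_h,\ \psi=0\text{ at deep nodes},\ D\psi=0\text{ on }M_h\}.
\end{equation}

\subsection{Discrete regular decomposition}

\begin{proposition}\label{prop:dec}
Every $v\in V_h$ can be written as $v=v_0+z+r$, with $v_0\in Z_h$, $z\in H^1_0(\Omega)^3$ and
\[
\|z\|_{H^1}\lesssim\|v\|_{V_h},\qquad\|r\|\lesssim(h+\delta_h)\|v\|_{V_h}.
\]
\end{proposition}
\begin{proof}
Assume $\|v\|_{V_h}=1$.

\emph{Step 1: a continuous decomposition.} Each field $T_i(\chi_iY^1v)$ is bounded in $V$. Write it as $\nabla p_i+z_i$ according to \eqref{eq:regdec}. Put $p=\sum T_i^{-1}p_i$, $\tilde z=\sum T_i^{-1}z_i$ and $z=\sum z_i$. Then
\[
Y^1v=\nabla p+\tilde z,\qquad\|z\|_{H^1}\lesssim1,\qquad\|\tilde z-z\|\lesssim h,
\]
and $p$ vanishes in $\{d<-Lh\}$.

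\emph{Step 2: return to the grid.} On each space $P_\sigma$, the operator $Q\beta_i$ is the three-point average with weights $\frac18,\frac34,\frac18$, that is, $A_i=1+\frac{h^2}8D_i^2$. Hence $\Pi^1Y^1v=A_1A_2A_3v$. We have
\[
1-A_1A_2A_3=\sum_iB_iD_i,\qquad B_i=-\tfrac{h^2}8A_1\cdots A_{i-1}D_i,\qquad\|B_i\|\le h/4 .
\]
All these operators commute, so the $m$th component of $v-\Pi^1Y^1v$ equals
\[
D_m\zeta+\sum_iB_i(D_iv_m-D_mv_i),\qquad\zeta=\sum_iB_iv_i\in N_h .
\]
The sum consists of components of $\curl_hv$, multiplied by $\pm B_i$. It therefore defines an edge field $r_1$ with $\|r_1\|\lesssim h$. By Step~1 and \eqref{eq:comm},
\[
v=D\phi+w,\qquad\phi=\Pi^0p+\zeta,\qquad w=\Pi^1\tilde z+r_1,\qquad\|w-z\|\lesssim h .
\]
There is a constant $K\ge\kappa+2$ such that $\phi$ vanishes at all nodes with $d<-Kh$.

\emph{Step 3: the potential is almost constant along the metal.} The cubes of the metal edges lie in $U=\{d\le(\kappa+1)h\}$. Since $Sz=0$ on $U$, we have $\|z\|_U\le\|z-Sz\|\lesssim h$. As $v$ vanishes on $M_h$,
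\begin{equation}\label{eq:small}
\|D\phi\|_{M_h}=\|w\|_{M_h}\le\|w\|_U\lesssim h .
\end{equation}

\emph{Step 4: correction of the potential.} Let $\phi_1$ be the restriction of $\phi$ to the deep nodes, and $\phi_2\in\Phi_h$ its restriction to the other metal nodes, both extended by zero. Lemma~\ref{lem:paths}, \eqref{eq:path} and \eqref{eq:small} give $\|\phi_1\|\lesssim h^2$, and so $\|D\phi_1\|\lesssim h$. On $M_h$ we have $D\phi_2=D\phi-D\phi_1$, and hence $\|D\phi_2\|_{M_h}\lesssim h$.

Split $\phi_2=\phi^0+\phi^\perp$, with $\phi^0\in\Phi_h^0$ and $\phi^\perp\perp\Phi_h^0$. By \eqref{eq:delta}, $\|\phi^\perp\|\lesssim\delta_hh$, and so $\|D\phi^\perp\|\lesssim\delta_h$. The function $\phi-\phi_1-\phi^\perp$ agrees with $\phi^0$ at all metal nodes. Thus $v_0=D(\phi-\phi_1-\phi^\perp)$ lies in $Z_h$, and $r=w-z+D\phi_1+D\phi^\perp$ has the stated bound.
\end{proof}

\begin{proposition}[Discrete compactness]\label{prop:comp}
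For every $v\in W_h$ there is $w\in W$ with
\[
\|w\|_V\lesssim\|v\|_{V_h},\qquad\|v-w\|\lesssim(h^s+\delta_h)\|v\|_{V_h}.
\]
\end{proposition}
\begin{proof}
Let $\|v\|_{V_h}=1$ and decompose $v$ by Proposition~\ref{prop:dec}. Write $z=w+\nabla p$ with $w\in W$ and $p\in H_0^1(\Omega)$. Then $\|w\|_V\lesssim1$, and Lemma~\ref{lem:reg} gives $|\nabla p|_h\le|z|_h+|w|_h\lesssim h^s$. By Lemma~\ref{lem:approx},
\[
v-w=v_1+\rho,\qquad v_1\in Z_h,\qquad\|\rho\|\lesssim h^s+\delta_h .
\]
Let $u\in W$ solve $\cA u=\eps w$. Then $\|u\|_\cD\lesssim1$. Since $a_h(I_hu,v_1)=0$, Lemma~\ref{lem:cons} gives $|(\eps w,v_1)|\lesssim h^s\|v_1\|$. By \eqref{eq:mult}, the same bound holds for $m_h(w,v_1)$. Using $m_h(v,v_1)=0$, we obtain
\[
\|v-w\|^2\lesssim-m_h(w,v_1)+m_h(v-w,\rho)\lesssim h^s\big(\|v-w\|+\|\rho\|\big)+\|v-w\|\,\|\rho\| ,
\]
and the claim follows.
\end{proof}

\section{Time-dependent Maxwell equations}\label{sec:time}

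\begin{proof}[Proof of Theorem~\ref{thm:time}]
Normalize $u$ so that $\|u\|_{C^2(\cD)}+\|u\|_{C^3(L^2)}=1$. For $w\in\cD$, define $\Theta w\in V_h$ by
\[
a_h(\Theta w,v)+m_h(\Theta w,v)=(\cA w+\eps w,v)\qquad\forall v\in V_h .
\]
This problem is coercive for every rule. Lemma~\ref{lem:cons} therefore gives
\begin{equation}\label{eq:ritz}
\|\Theta w-I_hw\|_{V_h}+\err(w,\Theta w)+\|\eps_h\Theta w-\eps w\|\lesssim h^s\|w\|_\cD .
\end{equation}
Let $\partial^2$ denote the second difference quotient in time. The error $e^n=u_h^n-\Theta u(t_n)$ satisfies $m_h(\partial^2e^n,v)+a_h(e^n,v)=(g^n,v)$ for all $v\in V_h$, where
\[
g^n=\big[\eps(u_{tt}-\partial^2u)+(\eps-\eps_h\Theta)(\partial^2u-u)\big](t_n).
\]
By Taylor's formula and \eqref{eq:ritz}, $\|g^n\|\lesssim\Delta t+h^s$.

Put $\dot e^n=(e^{n+1}-e^n)/\Delta t$, $\bar e^n=(e^{n+1}+e^n)/2$ and
\[
\mathcal E^n=m_h(\dot e^n,\dot e^n)-\tfrac{\Delta t^2}4a_h(\dot e^n,\dot e^n)+a_h(\bar e^n,\bar e^n).
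\]
By the CFL condition, $\mathcal E^n$ is equivalent to $\|\dot e^n\|^2+\|\curl_he^n\|^2$, and also to $\|\dot e^n\|^2+\|\curl_he^{n+1}\|^2$. Testing with $e^{n+1}-e^{n-1}$ gives $\mathcal E^n-\mathcal E^{n-1}=\Delta t\,(g^n,\dot e^n+\dot e^{n-1})$. Hence
\[
\sqrt{\mathcal E^n}\le\sqrt{\mathcal E^{n-1}}+C\Delta t\,\|g^n\| .
\]
The starting values and \eqref{eq:ritz} give $\|e^0\|_{V_h}+\|\dot e^0\|\lesssim h^s+\Delta t$. Summing over $n$, and using $e^n=e^0+\Delta t\sum_{l<n}\dot e^l$, we get $\|e^n\|_{V_h}\lesssim h^s+\Delta t$. A last use of \eqref{eq:ritz} proves the theorem.
\end{proof}

\section{Indefinite Maxwell equations}\label{sec:freq}

\subsection{Spectral theory}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $u_1,u_2,\dots$ be $\eps$-orthonormal eigenfunctions for $\lambda_1,\lambda_2,\dots$. Let $P_h$ be the $m_h$-orthogonal projection of $V_h$ onto $W_h$.

\emph{Step 1: upper bounds, for every rule.} Taking $v\in Z_h$ in \eqref{eq:quasi} shows that $\|(1-P_h)I_hu_i\|\lesssim h^s$. So $\tilde u_i=P_hI_hu_i\in W_h$ satisfies $\err(u_i,\tilde u_i)\to0$. By \eqref{eq:mult},
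\begin{equation}\label{eq:gram}
m_h(\tilde u_i,\tilde u_l)\to\delta_{il},\qquad a_h(\tilde u_i,\tilde u_l)\to\lambda_i\delta_{il}.
\end{equation}
The min-max principle gives $\limsup\lambda_{h,m}\le\lambda_m$.

\emph{Step 2: sufficiency.} Let $\delta_h\to0$, and let $u_{h,1},\dots,u_{h,m}$ be $m_h$-orthonormal eigenvectors for $\lambda_{h,1},\dots,\lambda_{h,m}$. By Step~1 they are bounded in $V_h$. We use Proposition~\ref{prop:comp} and the compact embedding of $W$. Every subsequence then has a further subsequence along which $\lambda_{h,i}\to\lambda_i^*$ and $u_{h,i}\to w_i\in W$ in $L^2(\R^3)$. The $w_i$ are $\eps$-orthonormal.

Taking $u=u_l$ and $v=u_{h,i}$ in \eqref{eq:quasi} gives $(\lambda_{h,i}-\lambda_l)\,m_h(I_hu_l,u_{h,i})\to0$. Hence $(\lambda_i^*-\lambda_l)(\eps u_l,w_i)=0$ for all $l$. By completeness, $w_i$ is an eigenfunction with eigenvalue $\lambda_i^*$. We have found $m$ orthonormal eigenfunctions with eigenvalues at most $\lambda_m^*$, so $\lambda_m^*\ge\lambda_m$. With Step~1 this gives $\lambda_{h,m}\to\lambda_m$.

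\emph{Step 3: necessity.} Let $\delta_h\ge\delta>0$ along a subsequence. Choose a maximizer $\phi$ in \eqref{eq:delta} with $\|\phi\|=h$, so that $\|D\phi\|_{M_h}\le h/\delta$. Let $g$ be the edge field that equals $D\phi$ on $M_h$ and vanishes elsewhere, and put $v=D\phi-g\in V_h$. Then
\[
\|v\|\le\sqrt{12},\qquad\|\curl_hv\|=\|\curl_hg\|\le\sqrt{12}/\delta,
\]
and $v$ and $\curl_hv$ are supported within $Ch$ of $\Gamma$.

We claim that $P_hv$ is not small. By \eqref{eq:Z}, $P_hv=v-D\psi$, where the restriction of $\psi$ to the metal nodes lies in $\Phi_h^0$. Since $\phi\perp\Phi_h^0$, the norm of $\phi-\psi$ over the metal nodes is at least $\|\phi\|=h$. The function $\phi-\psi$ vanishes at the deep nodes. So Lemma~\ref{lem:paths} and \eqref{eq:path}, applied with the set of all edges, give
\[
h\lesssim h\,\|D(\phi-\psi)\|=h\,\|P_hv+g\|\le h\,(\|P_hv\|+h/\delta).
\]
Thus $\|P_hv\|\ge c$ for small $h$, with $c>0$ independent of $\delta$. Consequently $a_h(P_hv,P_hv)\le C_*\delta^{-2}m_h(P_hv,P_hv)$.

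The fields $\tilde u_i$ and $\curl_h\tilde u_i$ converge in $L^2$, while $v$ and $\curl_hv$ are bounded and have supports whose measure tends to zero. Therefore
\[
m_h(P_hv,\tilde u_i)=m_h(v,\tilde u_i)\to0,\qquad a_h(P_hv,\tilde u_i)=a_h(v,\tilde u_i)\to0 .
\]
By \eqref{eq:gram}, the min-max principle on the span of $\tilde u_1,\dots,\tilde u_m,P_hv$ gives \eqref{eq:extra}. There are arbitrarily large $m$ with $\lambda_m<\lambda_{m+1}$, and for these $\lambda_{h,m+1}$ does not converge to $\lambda_{m+1}$.
\end{proof}

\subsection{Existence, uniqueness and error estimates}

\begin{proof}[Proof of Theorem~\ref{thm:err}]
We begin with a general observation. Let $\lambda>0$, and let $U\subset V_h$ be spanned by eigenvectors of $a_h$ with respect to $m_h$. Suppose that their eigenvalues $\lambda'$, which may include zero, all satisfy $|\lambda'-\lambda|\ge\gamma>0$. Then $|\lambda'-\lambda|\ge c(1+\lambda')$, with $c$ depending only on $\gamma$ and $\lambda$. Expand $w\in U$ in eigenvectors, and obtain a test function $v$ by multiplying each coefficient by the sign of $\lambda'-\lambda$. This gives
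\begin{equation}\label{eq:infsup}
\|w\|_{V_h}\lesssim\sup_{0\ne v\in U}\frac{a_h(w,v)-\lambda m_h(w,v)}{\|v\|_{V_h}}\qquad\forall w\in U .
\end{equation}

(b) By Theorem~\ref{thm:crit}, \eqref{eq:infsup} holds for small $h$ with $\lambda=k^2$ and $U=V_h$. This gives existence, uniqueness and stability. For $w=u_h-I_hu$, the numerator in \eqref{eq:infsup} is
\[
(\cA u,v)-a_h(I_hu,v)-k^2(\eps u-\eps_hI_hu,v).
\]
Lemma~\ref{lem:cons} and \eqref{eq:Dj} give the error estimate. Convergence for all $j\in L^2$ follows from stability and the density of $C_c^\infty(\Omega)^3$.

(a) Let $\mathcal V$ be the eigenspace of $\lambda=\lambda_m$. Let $\mathcal V_h$ be the span of the discrete eigenvectors with the indices $i$ for which $\lambda_i=\lambda$, and let $\mathcal P$ be the $m_h$-orthogonal projection onto $\mathcal V_h$. By Theorem~\ref{thm:crit}, \eqref{eq:infsup} holds on the $m_h$-orthogonal complement $U$ of $\mathcal V_h$ in $V_h$. This complement is also $a_h$-orthogonal to $\mathcal V_h$. So \eqref{eq:quasi} yields
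\[
\|I_hu-\mathcal PI_hu\|_{V_h}\lesssim h^s\|u\|\qquad\forall u\in\mathcal V .
\]
For small $h$, the map $\mathcal PI_h:\mathcal V\to\mathcal V_h$ is therefore uniformly bounded below. It is onto because the dimensions agree. A normalized eigenvector $u_h$ of $\lambda_{h,m}$ is thus of the form $\mathcal PI_hu$ with $\|u\|\simeq1$, and $\err(u,u_h)\lesssim h^s$.

Put $v=I_hu$. Since $u_h$ is an eigenvector,
\[
a_h(v,v)-\lambda_{h,m}m_h(v,v)=a_h(v-u_h,v-u_h)-\lambda_{h,m}m_h(v-u_h,v-u_h)=O(h^{2s}).
\]
Subtracting the estimate of Lemma~\ref{lem:quad} gives $|\lambda_{h,m}-\lambda|\,m_h(v,v)\lesssim h^{2s}$, and $m_h(v,v)\to1$.
\end{proof}

\section{Concrete staircase rules}\label{sec:rules}

We say that a metal node is \emph{$R$-good} if it is joined to a deep node by at most $R$ metal edges, or if its component in $G_h$ has at most $R$ nodes.

\begin{lemma}\label{lem:good}
If all metal nodes are $R$-good, then $\delta_h\le C(R)h$.
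\end{lemma}
\begin{proof}
Let $\phi\in\Phi_h$ with $\phi\perp\Phi_h^0$. Nodes of the first kind are handled by \eqref{eq:path}. A finite component contains no deep node, so its indicator function lies in $\Phi_h^0$, and $\phi$ has mean zero on it. On a component with at most $R$ nodes, the norm of $\phi$ is then at most $C(R)h$ times the norm of $D\phi$ on the edges of that component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
(a) A metal node that is not deep belongs to a closed cell containing a point $y\notin\Omega$ with $|d(y)|\lesssim h$. Choose $i\ge1$ with $y\in\supp\chi_i$. By \eqref{eq:cone}, the segment $y-ta_i$, $0\le t\le Ch$, lies outside $\Omega$. All edges of the closed cells that meet it are metal. They form a connected graph of bounded size, which contains a deep node if $C$ is large enough. Lemma~\ref{lem:good} applies.

(b) Consider a metal edge $e$ at distance $O(h)$ from $\Gamma$. Let $n$ be the outer normal at a nearest point of $\Gamma$, and choose $b\in\{\pm e_1,\pm e_2,\pm e_3\}$ with $b\cdot n\ge1/\sqrt3$. Since $\Gamma$ is $C^1$, there is $t_2>0$ with the following property: for $x$ within $t_2$ of $e$,
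\begin{equation}\label{eq:C1}
d(x+y)\le d(x)-|y|/8\qquad\text{if }y\cdot n\ge|y|/4\text{ and }|y|\le t_2 .
\end{equation}
For the centre rule, $e$ belongs to a cell whose centre is not in $\Omega$. By \eqref{eq:C1}, the same holds for the translates of this cell by $lhb$, $l=1,2,\dots$, and they reach the deep nodes after a bounded number of steps.

For the midpoint rule, choose an endpoint $x$ of $e$ with $(x-m_e)\cdot n\ge0$. The successive edges that leave $x$ in the direction $b$ have midpoints $m_e+y_l$, with $y_l=x-m_e+(l+\frac12)hb$, $l\ge0$. We have $y_l\cdot n\ge(l+\frac12)h/\sqrt3\ge|y_l|/4$. By \eqref{eq:C1} these edges are metal, and they reach a deep node after a bounded number of steps. In both cases Lemma~\ref{lem:good} applies.

The same argument shows that, if the conductor is a half-space, every metal node is joined to a deep node by at most $R_0=R_0(\kappa)$ metal edges.

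(c) Rescale so that $h=1$.

\emph{Step 1: an infinite wedge.} Suppose that the conductor $\R^3\setminus\Omega$ is a closed wedge $\cW$ with opening in $(0,2\pi)$. Suppose that its axis has a direction $\xi$ orthogonal to no nonzero integer vector. We show that all metal nodes are $R$-good, with $R$ independent of the position of the grid.

By the half-space case, there is $\rho$ such that every metal node at distance at least $\rho$ from the axis is joined to a deep node by at most $R_0$ metal edges. Choose an integer $J$ such that, for every $\ell\ge1$, each cylinder of radius $\rho+1$ and length $3\ell$ contains fewer than $J\ell$ nodes.

Let $\pi_\xi$ be the orthogonal projection onto $\xi^\perp$. By Kronecker's theorem, $\pi_\xi(\Z^3)$ is dense in $\xi^\perp$. The vectors $y$ with $\cW+y\subset\cW$ form a convex cone with nonempty interior, which is invariant under translation along $\xi$. We can therefore choose $m\in\Z^3$ in the interior of this cone with $J|\pi_\xi m|\le1$. Translation by $m$ has two properties:
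\begin{itemize}
\item it maps metal edges to metal edges, since both rules test whether certain points lie in $\cW$;
\item it lowers $d$ by at least some fixed $r>0$, since $\cW+m+y\subset\cW$ for $|y|\le r$.
\end{itemize}
Finally, fix an integer $\ell\ge J|m|$.

Let $x$ be a metal node whose component has at least $\ell$ nodes. Choose a connected subgraph $X$ of $G_h$ that contains $x$ and has exactly $\ell$ nodes. If some node of $X$ is at distance at least $\rho$ from the axis, then $x$ is joined to a deep node by at most $\ell+R_0$ metal edges.

Otherwise the translates $X+im$, $0\le i<J$, all lie in one cylinder of radius $\rho+1$ and length $3\ell$. They cannot be pairwise disjoint, by the choice of $J$. Hence $X$ and $X+qm$ have a common node for some $1\le q<J$. It follows that
\[
X,\quad X+qm,\quad X+2qm,\quad\dots
\]
are connected subgraphs of $G_h$, each of which meets the next. Metal nodes satisfy $d\le\kappa+1$, so the nodes of $X+iqm$ are deep once $i\ge(2\kappa+3)/r$. Thus $x$ is joined to a deep node by a bounded number of metal edges.

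\emph{Step 2: the polyhedron.} Let $R\ge R_0$ be valid for the wedges at all edges of $\Omega$. Whether a node is $R$-good depends only on the conductor within distance $R+\kappa+4$ of it. There is $R_1$, independent of $h$, with the following property. Around each metal node that is not deep and is farther than $R_1$ from all vertices of $\Omega$, the conductor coincides up to this distance with a half-space or with one of the wedges. Such nodes are $R$-good.

At most $N_1$ nodes lie within $R_1$ of a vertex, with $N_1$ independent of $h$. If the component of such a node has more than $N_1+R$ nodes, then at most $N_1$ metal edges lead from it to an $R$-good node, and at most $R$ further edges lead to a deep node. So all metal nodes are $(N_1+R)$-good, and Lemma~\ref{lem:good} applies.

For a fixed $\xi$ and a fixed nonzero integer vector, the rotations that make them orthogonal form a null set. A countable union of such sets is null, which gives the last assertion of (c).

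(d) Place the grid so that $x_3=0$ and $x_3=1$ are grid planes. Let the origin of the $(x_1,x_2)$-plane be a node for the midpoint rule, and a cell centre for the centre rule. Between the two planes, the vertical metal edges are those above a set $P$ of planar nodes, and the horizontal metal edges are those above a set $M$ of planar edges. All edges in $\{x_3\le0\}$ and $\{x_3\ge1\}$ are metal.

The removed sector contains the origin but none of the eight directions $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. For the midpoint rule, the origin therefore lies in $P$ and on no edge of $M$. For the centre rule, the cell at the origin is metal and its eight neighbours are not. In both cases the planar graph with edge set $M$ has a finite component $\mathcal C\subset P$. It is the cross-section of a wire that joins the two planes.

Let $\varphi$ minimize the planar norm $\|D\varphi\|$ among planar node functions with
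\[
\varphi=1\text{ on }\mathcal C,\qquad\varphi=0\text{ on }P\setminus\mathcal C,\qquad D\varphi=0\text{ on }M .
\]
The indicator function of $\mathcal C$ is admissible, and $D\varphi\ne0$. Define an edge field by $v=(D_1\varphi,D_2\varphi,0)\sin\pi x_3$ on the grid levels $0\le x_3\le1$, and $v=0$ elsewhere. Then $v\in V_h$.

Let $\psi$ be as in \eqref{eq:Z}. It vanishes on the plane $x_3=0$, and hence at all nodes above $P$. On each level, $\psi$ is therefore an admissible variation for $\varphi$. So $(v,D\psi)=0$, that is, $v\in W_h$. Since $\curl_hv=(-D_3v_2,D_3v_1,0)$,
\[
\lambda_{h,1}\le\frac{\|\curl_hv\|^2}{\|v\|^2}=\frac4{h^2}\sin^2\frac{\pi h}2<\pi^2 .
\]
The polygon $\omega$ is simply connected. By \cite{CD}, the Maxwell eigenvalues of $\omega\times(0,1)$ are $\lambda^D+l^2\pi^2$ with $l\ge0$ and $\lambda^N+l^2\pi^2$ with $l\ge1$. Here $\lambda^D$ runs through the Dirichlet eigenvalues and $\lambda^N$ through the positive Neumann eigenvalues of the Laplacian on $\omega$. As $\omega$ lies in a unit square, $\lambda^D\ge2\pi^2$. Hence $\lambda_1>\pi^2$.
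\end{proof}

\appendix
\section{Regularity for Lipschitz continuous coefficients}

We prove Lemma~\ref{lem:reg} with $s=\frac12$ when $\eps$ and $\mu$ are Lipschitz continuous and $\Sigma=\Gamma$. This is a variant of Costabel's $H^{1/2}$ theorem \cite{Cos}. We give a proof because the $H^{1/2}(\Omega)$ norm does not control the strip term in $\|\cdot\|_{(1/2)}$. The argument adapts Savar\'e's method of translations \cite{Sav}.

Multiplication by $\chi_i$ is bounded on $X_\eps$ and $X_\mu$, so we may consider fields supported in $\supp\chi_i$. The function $d$ is $1$-Lipschitz. By \eqref{eq:cone}, there is thus an open cone of directions around $a_i$ such that short translations in these directions map $\overline\Omega\cap\supp\chi_i$ into $\overline\Omega$. For $i=0$ every direction has this property. Let $a$ be a short vector in this cone.

Let $w\in X_\eps$ with $\|w\|_{X_\eps}=1$. Its extension by zero lies in $H(\curl,\R^3)$. The identity $(a\cdot\nabla)w=\nabla(a\cdot w)+\curl w\times a$ gives
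\[
w-\tau_aw=\nabla p+q,\qquad p=\int_0^1a\cdot\tau_{ta}w\,dt,\qquad q=\int_0^1\tau_{ta}(\curl w)\times a\,dt .
\]
We have $\|p\|+\|q\|\lesssim|a|$. The function $p$ lies in $H^1(\R^3)$ and is supported in $\overline\Omega$, so $p\in H^1_0(\Omega)$. Therefore
\[
(\eps w,w-\tau_aw)=-(\dv\eps w,p)+(\eps w,q)=O(|a|).
\]
Since $\eps$ is Lipschitz, $(\eps\tau_aw,\tau_aw)=(\eps w,w)+O(|a|)$. Hence
\[
(\eps(w-\tau_aw),w-\tau_aw)=2(\eps w,w-\tau_aw)+O(|a|)=O(|a|).
\]

Now let $H\in X_\mu$ with $\|H\|_{X_\mu}=1$, and put $w=\mu H\in H(\dv,\R^3)$. The identity $(a\cdot\nabla)w=\curl(w\times a)+a\dv w$ gives
\[
w-\tau_aw=\curl p+q,\qquad p=\int_0^1\tau_{ta}w\times a\,dt\in V,\qquad q=a\int_0^1\tau_{ta}\dv w\,dt .
\]
So $(\nu w,w-\tau_aw)=(\curl H,p)+(H,q)=O(|a|)$. As before, $\|w-\tau_aw\|^2\lesssim|a|$.

Every short vector is the difference of two vectors of comparable length in the cone. In both cases we thus have $\|w-\tau_aw\|\lesssim|a|^{1/2}$ for all short $a$. For $i\ge1$ and $a=ta_i/c_0$, the field $\tau_aw$ vanishes on $\Sigma_t$ by \eqref{eq:cone}, so $\|w\|_{\Sigma_t}\le\|w-\tau_aw\|\lesssim t^{1/2}$. For $i=0$ and small $t$, the field $w$ itself vanishes on $\Sigma_t$. For $t$ bounded away from zero, both terms in $\|\cdot\|_{(1/2)}$ are controlled by $\|w\|$. Hence $\|w\|_{(1/2)}\lesssim1$, and in the second case $\|H\|_{(1/2)}=\|\nu w\|_{(1/2)}\lesssim1$. \qed

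\end{document}
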